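\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\LG{{\mathbb L}{\mathbb G}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\DA{{\rm A}}
\def\DB{{\rm B}}
\def\DC{{\rm C}}
\def\DD{{\rm D}}
\def\DE{{\rm E}}
\def\hZ{\widehat Z}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title{Bandwidth three $\C^*$-actions and vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14L30; Secondary 14E05, 14M17}

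\begin{document}

\begin{abstract}
We give a short proof of the theorem of Occhetta, Romano, Sol\'a Conde and Wi\'sniewski which classifies equalized $\C^*$-actions of bandwidth three, with isolated sink and source, on projective manifolds of Picard number one. A count of degrees shows that the translations of the two open Bia{\l}ynicki-Birula cells extend to the whole manifold. This forces its Lie algebra of vector fields to be semisimple, and the manifold to be homogeneous. The argument works in every bandwidth, and the only classification it uses is that of root systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Suppose that $\C^*$ acts on a smooth projective variety $X$ in an equalized way, and that the general orbit joins two isolated fixed points. Matching the tangent directions at the two ends of the orbit defines a Cremona transformation $\psi$. Such actions of bandwidth three arise in the study of contact Fano manifolds \cite{RW}. In Picard number one they were classified by Occhetta, Romano, Sol\'a Conde and Wi\'sniewski in the concluding theorem of \cite{ORSW}, which is our subject. We do not discuss the results of that paper on bandwidths one and two.

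The proof in \cite{ORSW}, reviewed in \cite[Section~3]{ORSW3}, starts from numerical information obtained in \cite{RW} by adjunction theory. It turns $X$ into a $\P^1$-bundle by blowups and Nakano contractions, and deduces that $\psi$ is special and quadro-quadric. It then applies the theorem of Ein and Shepherd-Barron \cite{ESB}, which rests on Zak's classification of Severi varieties \cite{Zak}. Homogeneity comes last, by comparison with known examples.

Two later results allow any bandwidth, at the price of further hypotheses. Liu \cite{Liu} characterizes the irreducible Hermitian symmetric spaces of tube type by asking that a \emph{general pair} of points be the source and the sink of an action equalized at these points. His proof uses the classification of varieties with nonzero prolongation \cite{FH12} and Cartan--Fubini extension. Occhetta and Sol\'a Conde \cite{OS} need only one isolated extremal point, but assume an unsplit covering family of rational curves all of whose members are free. They conclude with a recognition theorem for homogeneous varieties.

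\subsection{Contents of the paper}
We will prove the following statement, which contains Theorem~8.4, Proposition~8.9 and Theorem~8.10 of \cite{ORSW} (see Theorems \ref{thm:list} and \ref{thm:cremona} below).

\begin{theorem*}
Let $(X,L)$ be a polarized pair with $\rho_X=1$ and $\dim X\geq2$, endowed with an equalized $\C^*$-action of bandwidth three whose sink and source are points. Then $L$ generates $\Pic(X)$, and $X$ is one of
$$\DC_3(3)\simeq\LG(2,5),\quad \DA_5(3)\simeq\G(2,5),\quad \DD_6(6)\simeq S^{15},\quad \DE_7(7).$$
Each of these varieties carries such an action. The maps $\psi$ and $\psi^{-1}$ are special quadratic Cremona transformations centered at a Severi variety, and $\psi$ determines $(X,L)$ and the action.
\end{theorem*}

The bound on the dimension only excludes $(\P^1,\cO(3))$; in \cite[Section~8]{ORSW} it is assumed that $\dim X\geq 3$.

We reverse the order of the original argument and prove homogeneity first. After collecting some standard facts in Section \ref{sec:prelim}, we obtain in Section \ref{sec:fields} a statement in which the bandwidth plays no role (Theorem \ref{thm:homog}). To our knowledge it is new in this generality.

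\begin{theorem*}
A smooth projective variety of Picard number one, with an equalized $\C^*$-action whose sink and source are points, is rational homogeneous. It is one of the Hermitian symmetric spaces of tube type listed in Lemma \ref{lem:table}.
\end{theorem*}

The proof has two steps. First, constant vector fields on either open cell have no pole along its boundary, for reasons of degree. Second, a nonzero abelian ideal of $\HH^0(X,TX)$ would produce a singular point on a fixed component. In Section \ref{sec:BW3} we specialize to bandwidth three and read off $\psi$ from a basis of $\HH^0(X,L)$.

Several ideas have antecedents, although none of the following results is used in the proofs. The description of the boundary divisor is in \cite[Lemma~2.8]{ORSW} and \cite[Section~2]{Liu}. Fu and Hwang \cite{FH20} extend translations when a \emph{general} point is the isolated source of an action by homotheties, and the idea of bracketing two opposite groups of translations is in \cite{Liu}. Our first step shows that a single equalized action provides both groups. The study of quadratic vector fields along a cone follows Hwang and Mok \cite{HM}, and our second step is an elementary variant of their theorem that a first prolongation is determined by its values on the cone. Lie algebras graded in degrees $-1,0,1$ are familiar from the Kantor--Koecher--Tits construction \cite{Koe}. The parametrization (\ref{eq:cubic}) below, and the link between smoothness and semisimplicity for cubic Jordan algebras, appear in the work of Pirio and Russo \cite{PR}. For Severi varieties, the plan of proving homogeneity before classifying was carried out by Chaput \cite{Cha}.

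\subsection{Notation, conventions}
Varieties are complex, $\rho_X$ is the Picard number of $X$, and $\P(V)$ is the space of lines in $V$. A \emph{polarized pair} $(X,L)$ consists of a smooth projective variety and an ample line bundle. We write $H=\C^*$. A rational function $\varphi$ on an $H$-variety has \emph{degree} $k$ if $\varphi(tx)=t^k\varphi(x)$ for all $t\in H$. A Cremona transformation is \emph{special} if the forms without common factor which define it cut out a smooth connected scheme.

\section{Preliminaries}\label{sec:prelim}

This section lists what we need about torus actions and root systems.

\subsection{$\C^*$-actions}\label{ssec:actions}
Let $H$ act nontrivially on a smooth projective variety $X$. Every component $Y$ of the fixed locus is smooth. Its normal bundle splits as $N^+(Y)\oplus N^-(Y)$ according to the sign of the weights, and we denote the ranks by $\nu^\pm(Y)$. Set
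$$X^\pm(Y)=\{x\in X:\ \lim_{t\to0}t^{\pm1}x\in Y\}.$$

\begin{theorem}[Bia{\l}ynicki-Birula \cite{BB}]\label{thm:BB}
For each sign, the cells $X^\pm(Y)$ partition $X$ into smooth, irreducible, locally closed subvarieties. The limit map $X^\pm(Y)\to Y$ is a morphism which, locally over $Y$, is equivariantly isomorphic to $N^\pm(Y)\to Y$.
\end{theorem}

The \emph{source} and the \emph{sink} are the components for which $X^+(Y)$, respectively $X^-(Y)$, is open. The action is \emph{equalized} if all the weights on all the $N^\pm(Y)$ are $\pm1$. Its \emph{bandwidth} on $(X,L)$ is the absolute difference of the weights of a linearization on the fibers of $L$ over the source and over the sink.

We will use \emph{homogeneous local coordinates} at a point $y\in Y$. To obtain them, take an invariant affine neighborhood $U$ of $y$ (see \cite{Sum}) and lift a homogeneous basis of $\fm_y/\fm_y^2$ to homogeneous functions on $U$. Their degrees are the weights of $T_yX$. The Taylor series of a function of degree $k$, regular at $y$, contains only monomials of degree $k$. Near $y$, the cell $X^+(Y)$ is defined by the coordinates of negative degree: they vanish at every $x$ with $\lim_{t\to0}tx\in U$, and their number is the codimension of the cell. Likewise, $X^-(Y)$ is defined by those of positive degree.

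\subsection{Rational homogeneous spaces}\label{ssec:RH}
Let $G$ be a simple adjoint group with Dynkin diagram $\cD$. Fix a maximal torus and simple roots $\alpha_j$, numbered as in \cite{Bou}. Let $P$ be the standard maximal parabolic subgroup attached to the node $i$, and put $\cD(i)=G/P$. The Picard group of $\cD(i)$ is generated by the very ample line bundle $L_i$ associated with the fundamental weight $\omega_i$.

Write $m_i(\beta)$ for the coefficient of $\alpha_i$ in a weight $\beta$, and assume that $m_i$ takes the value $1$ on the highest root. The \emph{standard action} on $\cD(i)$ is given by the one-parameter subgroup of the torus which has weight $-m_i(\beta)$ on the root space of $\beta$. The next lemma is known (cf.\ \cite[Section~3]{ORSW2}), and we include its proof.

\begin{lemma}\label{lem:table}
The standard action is equalized, and its source is a point. Up to diagram automorphisms, its sink is a point exactly in the following cases, where $\delta$ is the bandwidth with respect to $L_i$:
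$$
\begin{array}{c|cccccc}
\cD(i)&\DA_{2r-1}(r)&\DB_r(1)&\DC_r(r)&\DD_r(1)&\DD_{2r}(2r)&\DE_7(7)\\
&r\geq1&r\geq2&r\geq3&r\geq4&r\geq3&\\\hline
\delta&r&2&r&2&r&3
\end{array}
$$
\end{lemma}

\begin{proof}
The tangent space at a fixed point is a quotient of the Lie algebra of $G$, so its weights lie in $\{-1,0,1\}$. At $eP$ they all equal $1$, hence $eP$ is the source.

Let $w_0$ be the longest element of the Weyl group, and write $-w_0\alpha_i=\alpha_{i^*}$. The roots occurring in the tangent space at $w_0P$ are those with $m_{i^*}=1$. They are positive, so $w_0P$ lies in the sink. The sink is a point if and only if all of them have $m_i=1$. Since $\alpha_{i^*}$ is among them, this means that $i^*=i$. In that case the torus acts on the fibers of $L_i^{-1}$ at $eP$ and $w_0P$ with weights $\omega_i$ and $-\omega_i$, so $\delta=2m_i(\omega_i)$. The highest root, $w_0$ and $\omega_i$ are listed in \cite[Planches I--IX]{Bou}, and give the table.
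\end{proof}

\section{Isolated extremal points and vector fields}\label{sec:fields}

The goal of this section is to prove homogeneity in the following situation.

\begin{setup}\label{setup}
$X$ is a smooth projective variety of dimension $n$ with $\rho_X=1$, endowed with an equalized $H$-action whose source $y_+$ and sink $y_-$ are points.
\end{setup}

\subsection{The boundary of the open cell}
By Theorem \ref{thm:BB}, the open cells $V=X^+(y_+)$ and $V'=X^-(y_-)$ are vector spaces, on which $t\in H$ acts as multiplication by $t$ and by $t^{-1}$. Inverting the action exchanges them and changes the sign of all degrees. Thus every statement about $V$ has a counterpart for $V'$.

Since $V$ is affine, $D=X\setminus V$ has pure codimension one. Since $V$ has trivial Picard group and only constant units, the components of $D$ form a basis of $\Pic(X)$. Hence $D$ is irreducible and $\Pic(X)=\Z[D]$.

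The divisor $D$ is a union of cells, so exactly one cell $X^+(Y)$ is dense in it. This cell is open in $D$, being locally closed. From now on $Y$ denotes this fixed component; it is the only one with $\nu^-(Y)=1$. As the action is equalized, homogeneous local coordinates at any $y\in Y$ have the form $z,u_i,w_j$, with
$$\deg z=-1,\qquad \deg u_i=0,\qquad \deg w_j=1.$$
Near $y$ we have $D=\{z=0\}$ and $X^-(Y)=\{w=0\}$. Note that a function of positive degree, regular at $y$, lies in the ideal generated by the $w_j$.

\begin{lemma}\label{lem:pole}
Let $\varphi$ be a rational function of degree $k$ which, near a point $y\in Y$, is regular outside $D$. If $\varphi$ has a pole of order $m>0$ along $D$, then $m\leq k$.
\end{lemma}

\begin{proof}
The function $z^m\varphi$ is regular at $y$, has degree $k-m$, and is not divisible by $z$. So its Taylor series contains a monomial in $u,w$ alone, whence $k-m\geq0$.
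\end{proof}

\begin{lemma}\label{lem:cone}
The set $\hZ=(X^-(Y)\setminus Y)\cup\{y_+\}$ is the cone in $V$ over a closed subvariety $Z\subset\P(V)$ isomorphic to $Y$. In particular, it is irreducible and smooth outside the origin. Moreover, $\hZ$ spans $V$.
\end{lemma}

\begin{proof}
Near $Y$ we have $X^-(Y)\cap D=Y$, so by invariance $X^-(Y)\setminus Y$ is a locally closed invariant subvariety of $V\setminus\{0\}$. Since $\nu^-(Y)=1$, its quotient $Z$ by $H$ is isomorphic to $Y$. Hence $Z$ is projective, and closed in $\P(V)$.

A nonzero linear form $\ell$ on $V$ cannot be regular on $X$, so by Lemma \ref{lem:pole} it has a simple pole along $D$. Then $z\ell$ is regular at $y$, has degree zero, and is not divisible by $z$. It therefore contains a monomial in $u$ alone, and $\ell$ does not vanish identically on $\hZ$.
\end{proof}

\subsection{Vector fields}
Let $\fg=\HH^0(X,TX)$. An element $\xi\in\fg$ restricts to a polynomial map $V\to V$. We write $\xi(v)$ for its value at $v\in V$, and $\xi\varphi$ for the derivative of a function $\varphi$ along $\xi$. The action of $H$ gives a Lie algebra grading $\fg=\bigoplus_{k\geq-1}\fg_k$, where $\fg_k$ consists of the fields whose polynomial map is homogeneous of degree $k+1$. These fields raise the degree of functions by $k$.

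\begin{lemma}\label{lem:fields}
In Setup \ref{setup} the following hold.
\begin{enumerate}
\item Every constant vector field on $V$ extends to $X$, that is, $\fg_{-1}=V$.
\item The flow of every element of $\fg_0$ preserves $\hZ$.
\item If $q\in\fg_1$ and $v\in\hZ$, then $q(v)\in\C v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi$ be constant on $V$. Near $y\in Y$, its coefficients $\xi z$, $\xi u_i$, $\xi w_j$ are regular outside $D$, and have degrees $-2$, $-1$, $0$. By Lemma \ref{lem:pole} they have no pole along $D$. Since $D$ is irreducible and $X$ is smooth, $\xi$ is regular on $X$.

(2) The flow commutes with $H$, so it preserves every fixed component and every cell.

(3) The functions $qu_i$ and $qw_j$ have positive degree, so they vanish on $\{w=0\}$. Along this locus $q$ is therefore a multiple of $\partial/\partial z$, which is tangent to the $H$-orbits. Thus $q(v)\wedge v=0$ on a nonempty open subset of $\hZ$, hence on all of $\hZ$.
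\end{proof}

Applying this to the inverse action, we see that $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and that $\fg_1$ is the space of all constant vector fields on $V'$.

\begin{proposition}\label{prop:semisimple}
The Lie algebra $\fg$ is semisimple.
\end{proposition}

\begin{proof}
Suppose that $\fa\subset\fg$ is a nonzero abelian ideal. On $V'$, brackets with elements of $\fg_1$ are directional derivatives. Differentiating a nonzero element of $\fa$ until it becomes constant on $V'$, we find a nonzero $q\in\fa\cap\fg_1$.

We now work on $V$, where $q(v)=b(v,v)$ for a nonzero symmetric bilinear map $b\colon V\times V\to V$. Put $A=\fa\cap\fg_{-1}\subset V$. For $v,v'\in V=\fg_{-1}$ we have $[v,q]=2b(v,\cdot)\in\fg_0$ and $[v',[v,q]]=2b(v,v')$. Since $\fa$ is an abelian ideal,
\begin{equation}\label{eq:b}
b(V,V)\subset A,\qquad b(A,V)=0.
\end{equation}
It follows that $q$ vanishes on $\hZ$. Indeed, if $v\in\hZ$ and $q(v)\neq0$, then $v$ is a multiple of $q(v)\in A$ by Lemma \ref{lem:fields}~(3), and so $q(v)=0$ after all.

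As $\hZ$ spans $V$, there are $v_1,v_2\in\hZ$ with $a:=b(v_1,v_2)\neq0$. By (\ref{eq:b}), the endomorphism $b(v_2,\cdot)\in\fg_0$ has square zero, so its flow takes $v_1$ to $v_1+sa$, $s\in\C$. By Lemma \ref{lem:fields}~(2), the closed cone $\hZ$ contains the linear span of $a$ and $v_1$. In the same way it contains the span of $a$ and $v_2$.

Thus $a\in\hZ$ and $v_1,v_2\in T_a\hZ$. Since $\hZ$ is smooth at $a$, it contains a holomorphic arc $\gamma(s)=a+s(v_1+v_2)+O(s^2)$. Using $b(a,\cdot)=0$ and $q(v_1)=q(v_2)=0$, we get
$$0=q(\gamma(s))=q(\gamma(s)-a)=2s^2a+O(s^3),$$
which contradicts $a\neq0$.
\end{proof}

\begin{theorem}\label{thm:homog}
In Setup \ref{setup}, $X$ is equivariantly isomorphic to one of the varieties in the table of Lemma \ref{lem:table}, with its standard action.
\end{theorem}

\begin{proof}
The algebraic group $G=\Aut^0(X)$ has Lie algebra $\fg$, so it is semisimple. The stabilizer $P$ of $y_+$ has Lie algebra $\fg_0\oplus\fg_1$, which is parabolic, being the nonnegative part of a grading. So the orbit of $y_+$ is projective, of dimension $\dim\fg_{-1}=n$, and $X=G/P$. Since $G$ acts faithfully and $\rho_X=1$, the group $G$ is simple and adjoint, and $P$ is maximal.

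Choose a maximal torus containing $H$, and simple roots of nonnegative degree. As $P$ is maximal, exactly one simple root $\alpha_i$ has nonzero degree. As $\fg_k=0$ for $k>1$, this degree is $1$, and $\alpha_i$ has coefficient $1$ in the highest root. Finally, $t\in H$ acts on $\fg_k$ as $t^{-k}$. Hence the action is the standard one on $\cD(i)$, and Lemma \ref{lem:table} applies.
\end{proof}

\section{Bandwidth three actions and Cremona transformations}\label{sec:BW3}

We keep Setup \ref{setup}, and assume in addition that $n\geq2$ and that the action has bandwidth three with respect to an ample line bundle $L$. We first identify $X$, and then describe the associated birational map.

\subsection{The four varieties}

\begin{theorem}\label{thm:list}
The line bundle $L$ generates $\Pic(X)$, and $X$ is equivariantly isomorphic to $\DC_3(3)$, $\DA_5(3)$, $\DD_6(6)$ or $\DE_7(7)$, with the standard action. Conversely, these four actions satisfy our assumptions. The pair $(X,L)$ and the action are determined by $n\in\{6,9,15,27\}$, and in particular by $\psi$.
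\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:homog} and write $L=L_i^{\otimes k}$, so that $k\delta=3$. In the table, $\delta=1$ occurs only for $\P^1$. Hence $k=1$ and $\delta=3$, which leaves the four varieties of the statement, of dimensions $6$, $9$, $15$ and $27$. The converse is part of Lemma \ref{lem:table}.
\end{proof}

\subsection{The Cremona transformation}
Nontrivial orbits in $V$ and $V'$ are punctured lines through the origin. Hence $\psi\colon\P(V')\dashrightarrow\P(V)$ is the projectivization of the change of coordinates between the two open cells.

\begin{theorem}\label{thm:cremona}
The maps $\psi$ and $\psi^{-1}$ are special Cremona transformations defined by quadrics. In the four cases of Theorem \ref{thm:list}, their base schemes are the Severi varieties
$$v_2(\P^2)\subset\P^5,\quad \P^2\times\P^2\subset\P^8,\quad \G(1,5)\subset\P^{14},\quad \DE_6(1)\subset\P^{26}.$$
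\end{theorem}

\begin{proof}
By symmetry it suffices to treat $\psi^{-1}$. By Theorem \ref{thm:list}, $L=\cO(D)$, and it is very ample. We regard its sections as polynomials on $V$ with at most a simple pole along $D$.

\smallskip
\noindent\emph{Step 1: the sections of $L$.}
The divisor $D'=X\setminus V'$ also belongs to $|L|$. Let $f$ be a rational function with divisor $D'-D$; it is homogeneous because this divisor is invariant. The sections $1$ and $f$ generate $L$ at $y_+$ and $y_-$ respectively, so $\deg f$ equals the bandwidth, three.

Let $x_i$ and $x_i'$ be linear coordinates on $V$ and $V'$. By Lemma \ref{lem:pole} they have simple poles along $D$ and $D'$ respectively. So $x_i$ and $F_i:=fx_i'$ are sections of $L$, of degrees $1$ and $2$. If $\sigma$ is any section of degree $k$, then $\sigma$ is a form of degree $k$ in $x$, and $\sigma/f$ is a form of degree $3-k$ in $x'$. Therefore $1,x_i,F_i,f$ form a basis of $\HH^0(X,L)$, and $X\subset\P^{2n+1}$ is the closure of the image of
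\begin{equation}\label{eq:cubic}
V\ni v\longmapsto(1:v:F(v):f(v)).
\end{equation}
Since $x'=F/f$, the map $\psi^{-1}$ is given by the $n$ independent quadrics $F_i$.

\smallskip
\noindent\emph{Step 2: the $F_i$ define the ideal of $Z$ at every point of $Z$.}
Let $y\in Y$. Near $y$, multiplication by $z$ trivializes $L$, and turns our basis into the regular functions $z$, $zx_i$, $zF_i$, $zf$, of degrees $-1,0,1,2$. Since $L$ is very ample, they span $\cO_{X,y}/\fm_y^2$. So the $zF_i$ lie in the ideal $(w)$ and span the classes of the $w_j$ modulo $\fm_y^2$. By Nakayama's lemma they generate $(w)$. Every nonzero point of $\hZ$ can be moved by $H$ arbitrarily close to a point of $Y$, and the claim follows.

\smallskip
\noindent\emph{Step 3: the $F_i$ have no other common zeros.}
Let $v\neq0$ satisfy $F(v)=0$. Then $f(v)=0$: otherwise $v$ would be the point $x'=0$ of $V'$, which is $y_-\notin V$. By (\ref{eq:cubic}), the limit of $tv$ as $t\to\infty$ is $(0:v:0:0)$. The tangent space of $\P^{2n+1}$ at this point has only one negative weight, so the fixed component of $X$ containing it has $\nu^-=1$. This component is then $Y$, and $v\in\hZ$.

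\smallskip
\noindent\emph{Step 4: conclusion.}
The scheme defined by the $F_i$ is thus the smooth irreducible variety $Z$. It is not a hypersurface, because it spans $\P(V)$ and lies on $n\geq2$ independent quadrics. So the $F_i$ have no common factor, and $\psi^{-1}$ is special and quadratic.

To identify $Z$, let $G_0\subset G$ be the Levi subgroup with Lie algebra $\fg_0$. For every $y\in Y$, the surjection $\fg\to T_yX$ maps $\fg_0$ onto $T_yY$. Hence $G_0$ is transitive on $Y\simeq Z$, and $Z$ is a closed $G_0$-orbit in $\P(\fg_{-1})$. The module $\fg_{-1}$ is irreducible with highest weight $-\alpha_i$. In the four cases it is $S^2\C^3$, $\C^3\otimes\C^3$, $\bigwedge^2\C^6$, and a $27$-dimensional module of $\DE_6$. Their unique closed orbits are the varieties in the statement.
\end{proof}

\begin{remark}
The reconstruction of $X$ from $\psi$ is explicit. Write $x/f=F'(x')$, so that $F'$ is the system of quadrics defining $\psi$. Substituting $x'=F/f$ gives $F'(F(v))=f(v)\,v$. Thus $\psi$ determines $F$ and $f$ up to scalars. Then (\ref{eq:cubic}) recovers $(X,L)$, and $H$ acts on the four blocks of coordinates with weights $0,1,2,3$.
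\end{remark}

\end{document}
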